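\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
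\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Source algebras and cohomology of blocks]
{Source Algebras and Cohomology of Blocks: Sasaki's Conjecture up to Nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The source algebra of a block with defect group $P$ defines an endomorphism $t$ of $H^*(P,k)$. Sasaki conjectured that the image of $t$ is the cohomology ring of the block. For $p\geq 5$, we prove that this ring is exactly the image of a power of $t$, and that the conjecture holds modulo nilpotent elements. This applies to the principal block of every finite group, and to every block whose fusion system is not exotic. We obtain the conjecture itself for these blocks when $H^*(P,k)$ is Cohen--Macaulay or $P$ is a product of iterated wreath products. The main step is to show that, for $p\geq5$, every maximal elementary abelian subgroup of a Sylow $p$-subgroup of a finite group has a $p$-nilpotent centralizer.
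\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p$ and $G$ a finite group. Let $b$ be a block of $kG$ with defect group $P$, source idempotent $i$ and associated fusion system $\cF$ on $P$. The cohomology ring of $b$, introduced by Linckelmann \cite{L99}, is the subring $H^*(\cF)$ of $\cF$-stable elements in $H^*(P,k)$. As a $(kP,kP)$-bimodule, the source algebra $ikGi$ is isomorphic to $\bigoplus_{g\in Y}k[PgP]$ for some family $Y$ of elements of $G$. It therefore defines a map
$$t:H^*(P,k)\longrightarrow H^*(P,k),\qquad
t(\zeta)=\sum_{g\in Y}\tr_{P\cap {}^gP}^P\res^{{}^gP}_{P\cap {}^gP}({}^g\zeta).$$
Sasaki \cite{S13} conjectured that
$$t(H^*(P,k))=H^*(\cF).$$
This is the analogue for blocks of the description of the stable elements of a finite group as the image of $\res^G_P\tr^G_P$.

The conjecture is known when the inertial group controls fusion, in particular when $P$ is abelian or normal, and for nilpotent covered blocks (\cite{S13}, \cite{To}). Sasaki has also treated extraspecial defect groups \cite{Sext} and wreathed $2$-groups \cite{Swr}. It would follow if a $(P,P)$-invariant basis of $ikGi$ were a characteristic biset for $\cF$; see \cite{BG} and \cite{CT} for work on that condition.

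In this paper we allow an arbitrary defect group, and assume only the following.
\begin{quote}
$(*)$\quad There is a finite group $G_1$ with Sylow $p$-subgroup $P$ such that $\cF\subseteq\cF_P(G_1)$.
\end{quote}
This holds with $G_1=G$ for the principal block and for every block of maximal defect. It has long been expected to hold for all blocks (see \cite[Section IV.7]{AKO}).

The word \emph{maximal} always refers to inclusion. Let $\cK(P)$ be the ideal of those classes in $H^*(P,k)$ which restrict to zero on $C_P(E)$ for every maximal elementary abelian subgroup $E$ of $P$. By Quillen's theorem \cite{Q2}, its elements are nilpotent.

\begin{thm}\label{t11}
Let $p\geq 5$ and let $b$ be a block satisfying $(*)$.\\
{\rm(1)} There is an integer $N$, depending only on $P$, such that
$$t^n(H^*(P,k))=H^*(\cF)\qquad\mbox{for all $n\geq N$.}$$
{\rm(2)} We have
$$H^*(\cF)\subseteq t(H^*(P,k))\subseteq H^*(\cF)+\cK(P).$$
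Thus Sasaki's conjecture holds for $b$ modulo nilpotent elements, and it holds as stated if $\cK(P)=0$.
\end{thm}

The full conjecture asserts that $N=1$ suffices, for all blocks and all primes. We do not prove this. Some families with $\cK(P)=0$ are given in Corollary \ref{c5}.

Theorem \ref{t11} rests on the following result on finite groups. Its proof uses the classification of finite simple groups, through the list of Schur multipliers.

\begin{thm}\label{t12}
Let $p\geq5$, let $G$ be a finite group with Sylow $p$-subgroup $P$, and let $E$ be a maximal elementary abelian subgroup of $P$. Then $C_G(E)$ is $p$-nilpotent.
\end{thm}

If $E$ is maximal among the elementary abelian $p$-subgroups of $G$, this is a classical theorem of It\^o \cite[IV.5.5]{H}. But $E$ need not be maximal in $G$. For example, if $p\mid q-1$, a Sylow $p$-subgroup of $\GL_p(q)$ has a maximal elementary abelian subgroup of rank $2$, and this subgroup is diagonalizable.

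To obtain an exact equality in Theorem \ref{t11} (1), we regard cohomology as a module over a double Burnside algebra and work with its composition factors. This point of view is taken from Webb \cite{W} and Symonds \cite{Sy}.

In section 2, we collect the facts on bisets, blocks and coprime action that we need. In section 3, we show that the conclusions of Theorem \ref{t11} hold, for any odd $p$, under a condition on centralizers. In section 4, we prove Theorem \ref{t12} and deduce Theorem \ref{t11}. Section 5 contains remarks on the exact form of the conjecture.

\section{Preliminary results on bisets and source algebras}
Throughout, $p$ is odd, and we write $H^*(S)=H^*(S,k)$.

Let $R$ and $S$ be finite $p$-groups. A transitive $(S,R)$-biset which is free on both sides has the form $S\times_{(U,\varphi)}R$, where $U\leq S$ and $\varphi:U\to R$ is injective. It acts on cohomology as
$$\tr_U^S\varphi^*:H^*(R)\longrightarrow H^*(S),$$
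and we use the same symbol for the biset. Let $\Lambda$ be the $k$-algebra whose basis consists of the isomorphism classes of these bisets for all $R,S\leq P$, with composition of bisets as the product. It is finite dimensional. A $\Lambda$-module has the form $M=\bigoplus_{S\leq P}M(S)$, and $\bigoplus_S H^*(S)$ is an example.

Transitive permutation modules of a $p$-group over $k$ are indecomposable, and they determine their point stabilizers up to conjugacy. Hence if $X$ is a bifree $(S,R)$-biset, every bimodule summand of $kX$ is isomorphic to $kX'$ for a bifree biset $X'$, unique up to isomorphism. So such a summand defines a map $H^*(R)\to H^*(S)$. The map defined by $ikGi$ is $t$.

For $S\leq P$, let $e_S$ be the block of $kC_G(S)$ with $\Br_S(i)e_S=\Br_S(i)$. The morphisms $S\to P$ of $\cF$ are the conjugations by those $g\in G$ for which ${}^gS\leq P$ and ${}^ge_S=e_{{}^gS}$. Let $I_S$ be the set of primitive idempotents $j$ of $(kG)^S$ with $\Br_S(j)e_S\neq0$. The following facts are standard.

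\begin{prop}[see \cite{AKO}, \cite{BP}, \cite{L18}, \cite{Th}]\label{p2}
\ \\
{\rm(1)} Every indecomposable summand of the $(kP,kP)$-bimodule $ikGi$ has the form $k[P\times_{(U,\varphi)}P]$ with $\varphi$ in $\cF$. The integer $\dim(ikGi)/|P|$ is prime to $p$.\\
{\rm(2)} Let $f$ be a primitive idempotent of $(kG)^S$. Then $f=\Tr_U^S(j)$ for some $U\leq S$ and some primitive idempotent $j\in(kG)^U$ such that $\Br_U(j)\neq0$ and $j\cdot{}^xj=0$ for $x\in S\setminus U$. In particular $fkG\cong kS\otimes_{kU}jkG$.\\
{\rm(3)} The conjugacy classes of $I_S$ under the units of $(kG)^S$ correspond bijectively to the simple $kC_G(S)e_S$-modules.\\
{\rm(4)} If $S$ is fully $\cF$-centralized, then $e_S$ has fusion system $C_\cF(S)$. If all automorphism groups in the fusion system of a block are $p$-groups, then the block has only one simple module.
\end{prop}

If $\zeta$ is stable and $\varphi$ is in $\cF$, then $\tr_U^P\varphi^*\zeta=|P:U|\zeta$. Hence by (1),
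\begin{equation}\label{e21}
\mbox{$t$ acts on $H^*(\cF)$ as the nonzero scalar $\dim(ikGi)/|P|$.}\tag{2.1}
\end{equation}

\begin{prop}[{\cite[Proposition 5.5]{BLO}}]\label{p2BLO}
There is a $(P,P)$-biset $\Omega$ such that every orbit has the form $P\times_{(U,\varphi)}P$ with $\varphi$ in $\cF$, the integer $|\Omega|/|P|$ is prime to $p$, and the endomorphism of $H^*(P)$ defined by $\Omega$ has image $H^*(\cF)$.
\end{prop}

We shall use Thompson's $A\times B$ lemma in the following form.

\begin{lem}\label{l2AB}
Let $\langle y\rangle\times E$ act on a $p$-group $R$, where $y$ is a $p'$-element and $E$ is a $p$-group. If $y$ fixes every element of order $p$ in $C_R(E)$, then $y$ acts trivially on $R$.
\end{lem}

\begin{proof}
Since $p$ is odd, $y$ acts trivially on $C_R(E)$ by \cite[Theorem 5.3.10]{G}. Now apply \cite[Theorem 5.3.4]{G}.
\end{proof}

\section{Composition factors of $H^*(P,k)$}

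\begin{defin}
A subgroup of $P$ is \emph{large} if it contains a maximal elementary abelian subgroup of $P$. Otherwise it is \emph{small}.
\end{defin}

Subgroups and $P$-conjugates of small subgroups are small. We first prove two vanishing properties of the transfer from a small subgroup.

\begin{lem}\label{l3K}
If $R$ is small, then $\tr_R^P(H^*(R))\subseteq\cK(P)$.
\end{lem}

\begin{proof}
Let $E$ be a maximal elementary abelian subgroup of $P$ and $Q=C_P(E)$. By the Mackey formula, it is enough to show that $\tr_U^Q=0$ for $U=Q\cap{}^xR$, $x\in P$. Take $z\in E\setminus U$. The restriction from $U\times\langle z\rangle$ to $U$ is surjective. Hence the transfer from $U$ to $U\times\langle z\rangle$ is zero, and so is $\tr_U^Q$.
\end{proof}

\begin{lem}\label{l3norm}
Let $U\leq P$ and let $V$ be a simple $k\Out(U)$-module. If $\sum_{x\in N_P(U)/U}x$ does not annihilate $V$, then $U$ is large.
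\end{lem}

\begin{proof}
Let $E$ be maximal among the normal elementary abelian subgroups of $U$. By a theorem of Alperin \cite[III.12.1]{H}, every element of order $p$ in $C_U(E)$ lies in $E$. So $C_{\Aut(U)}(E)$ is a $p$-group by Lemma \ref{l2AB}. Let $J$ be its image in $\Out(U)$.

Since $V^J\neq0$, the module $V$ is a quotient of $k[\Out(U)/J]$. The sum of the elements of a $p$-group annihilates every permutation module without a regular orbit. Hence $N_P(U)/U$ has a regular orbit on $\Out(U)/J$. Replacing $E$ by its image under an automorphism of $U$, we may assume that the trivial coset lies in such an orbit. Then
$$N_P(U)\cap C_P(E)\leq U.$$
Now $U$ normalizes $C_P(E)$, and this inclusion says that $U$ is self-normalizing in the $p$-group $UC_P(E)$. Hence $C_P(E)=C_U(E)$, and $E$ is a maximal elementary abelian subgroup of $P$.
\end{proof}

\begin{prop}\label{p3rad}
If $R$ is small, then $\tr_R^P\in\rad\Lambda$.
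\end{prop}

\begin{proof}
We show that $\tr_R^P$ annihilates every simple $\Lambda$-module $M$, using the usual description of $M$ (cf.\ \cite{W}). Let $U$ have minimal order subject to $M(U)\neq0$. Bisets which factor through a group of smaller order act as zero on $M$. So if $U'\leq P$ is isomorphic to $U$, then $M(U')$ is a simple $k\Out(U')$-module.

Since $M$ is generated by $M(U)$, the space $M(R)$ is spanned by elements $\tr_{U'}^R(v)$, where $U'\leq R$, $U'\cong U$ and $v\in M(U')$. Since every nonzero element of $M(P)$ generates $M$, it has nonzero restriction to some subgroup $U''\cong U$. By the Mackey formula, $\res^P_{U''}\tr_{U'}^P(v)=0$ unless $U''$ is $P$-conjugate to $U'$, and
$$\res^P_{U'}\tr_{U'}^P(v)=\sum_{x\in N_P(U')/U'}xv.$$
As $U'$ is small, this sum is zero by Lemma \ref{l3norm}. Hence $\tr_{U'}^P(v)=0$, and $\tr_R^P(M(R))=0$.
\end{proof}

Next we consider the map $t$. For $S\leq P$, let $\cJ(S)$ be the $k$-span of the maps
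$$\tr_R^S\varphi^*:H^*(P)\longrightarrow H^*(S),$$
where $R\leq S$ is small and $\varphi:R\to P$ is injective. We have $\tr_U^S\cJ(U)\subseteq\cJ(S)$ for $U\leq S$.

\begin{lem}\label{l3t}
Suppose that $kC_G(S)e_S$ has only one simple module for every large subgroup $S$. Then $t=\sigma+\nu$, where $\sigma(H^*(P))\subseteq H^*(\cF)$ and $\nu\in\cJ(P)$.
\end{lem}

\begin{proof}
We call a $(kS,kG)$-bimodule \emph{admissible} if it is isomorphic to a finite direct sum of bimodules $kS\otimes_{kU}jkG$ with $U\leq S$ and $j\in I_U$. If $M$ is admissible, the $(kS,kP)$-bimodule $Mi$ defines a map
$$t_M:H^*(P)\longrightarrow H^*(S)$$
as in section 2. This construction is additive. Induction and restriction of $M$ on the left correspond to composition with transfer and restriction. Note that $t=t_{ikG}$.

Let $\varphi:S\to P$ be a morphism of $\cF$, given by conjugation by $g$. Regard $ikG$ as a $(kS,kG)$-bimodule through $\varphi$. It is then isomorphic to $i'kG$, where $i'=g^{-1}ig$. For every $U\leq S$ we have $\Br_U(i')e_U=\Br_U(i')$. Decomposing $i'$ in $(kG)^S$ and using Proposition \ref{p2} (2), we see that this bimodule is admissible.

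Let $\Omega$ be as in Proposition \ref{p2BLO} and put
$$M=k\Omega\otimes_{kP}ikG.$$
As an $(S,P)$-biset, $\Omega$ is a union of orbits $S\times_{(U,\varphi)}P$ with $\varphi$ in $\cF$. So the restriction of $M$ to every $S\leq P$ is admissible. The map $t_M$ is the composite of $t$ with the map defined by $\Omega$, hence its image lies in $H^*(\cF)$. Moreover
$$\frac{\dim Mi}{|P|}=\frac{|\Omega|}{|P|}\cdot\frac{\dim ikGi}{|P|}$$
is prime to $p$.

We show by induction on $|S|$ that
\begin{equation}\label{e31}
t_{jkG}\in k\cdot\res^P_St_M+\cJ(S)\qquad\mbox{for all $j\in I_S$.}\tag{3.1}
\end{equation}
If $S$ is small, then $t_{jkG}\in\cJ(S)$ by definition. Let $S$ be large. By the hypothesis and Proposition \ref{p2} (3), the isomorphism class of $jkG$ does not depend on $j\in I_S$. So as a $(kS,kG)$-bimodule,
$$M\cong(jkG)^{\oplus m}\oplus\bigoplus_\alpha kS\otimes_{kU_\alpha}j_\alpha kG,$$
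with $U_\alpha<S$ and $j_\alpha\in I_{U_\alpha}$. The modules $jkGi$ and $j_\alpha kGi$ are free as right $kP$-modules. Hence
$$\frac{\dim Mi}{|P|}\equiv m\cdot\frac{\dim jkGi}{|P|}\pmod p,$$
and $m$ is prime to $p$. On the other hand,
$$\res^P_St_M=m\,t_{jkG}+\sum_\alpha\tr_{U_\alpha}^St_{j_\alpha kG}.$$
On cohomology we have $\tr_{U_\alpha}^S\res^P_{U_\alpha}=|S:U_\alpha|\res^P_S=0$. So by induction the last sum lies in $\cJ(S)$. This proves (\ref{e31}). The lemma is the case $S=P$, $j=i$.
\end{proof}

\begin{thm}\label{t3}
Let $p$ be odd and let $b$ be any block. Suppose that $kC_G(S)e_S$ has only one simple module for every large subgroup $S$. Then the conclusions {\rm(1)} and {\rm(2)} of Theorem \ref{t11} hold.
\end{thm}

\begin{proof}
By (\ref{e21}), $H^*(\cF)$ is contained in the image of every power of $t$. Write $t=\sigma+\nu$ as in Lemma \ref{l3t}. The image of $\nu$ lies in $\cK(P)$ by Lemma \ref{l3K}, which gives (2).

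Choose $N$ with $(\rad\Lambda)^N=0$. By Proposition \ref{p3rad}, $\nu$ is the action of an element of $\rad\Lambda$, so $\nu^N=0$. Both $t$ and $\sigma$ preserve $H^*(\cF)$, and hence so does $\nu$. The maps $t$ and $\nu$ induce the same endomorphism of the vector space $H^*(P)/H^*(\cF)$. So $t^N(H^*(P))\subseteq H^*(\cF)$, which gives (1).
\end{proof}

\section{Centralizers in groups related to $L_n(q)$}
In this section we prove Theorem \ref{t12}. It will be reduced to a statement on linear and unitary groups, so we begin with monomial matrices.

Let $\bF$ be the algebraic closure of a finite field of characteristic different from $p$. Let $\mu=\langle\xi\rangle$ be the group of $p$-th roots of unity in $\bF$, identified with a group of scalar matrices. Let $W_n$ be the usual Sylow $p$-subgroup of the symmetric group of degree $n$. Thus $W_{p^a}=W_{p^{a-1}}\wr C_p$, and in general $W_n$ is a direct product of such groups. Put
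$$B_n=\mu\wr W_n\leq\GL_n(\bF).$$

We say that $X\leq B_n$ is of \emph{Heisenberg type} if $X$ has exponent $p$ and $[X,X]\leq\mu\leq X$. In this case the character of an irreducible constituent of $\bF^n$ vanishes outside $Z(X)$. So the constituent is determined by the scalars by which $Z(X)$ acts on it.

\begin{lem}\label{l4wr}
Let $n=p^a$ and let $X\leq B_n$ be of Heisenberg type. Suppose that $X$ contains every $y\in C_{B_n}(X)$ with $y^p=1$. Then $\bF^n$ is a multiplicity free $X$-module.
\end{lem}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Write $B_n=B'\wr C_p$ and $\bF^n=V_0\oplus\dots\oplus V_{p-1}$. Let $X_1$ be the intersection of $X$ with the base group, and let $X_0\leq B'$ be the group induced by $X_1$ on $V_0$.

Let $y\in C_{B'}(X_0)$ with $y^p=1$, and let it act trivially on $V_1,\dots,V_{p-1}$. Put
$$\tilde y=\prod_{x\in X/X_1}xyx^{-1}.$$
Then $\tilde y$ centralizes $X$ and $\tilde y^p=1$. So $\tilde y\in X_1$, and $y\in X_0$. By induction, $V_0$ is a multiplicity free $X_1$-module. The same holds for each $V_j$.

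If $X=X_1$, then $X$ contains the matrix which is $\xi$ on $V_j$ and $1$ elsewhere. So no two of the $V_j$ have a common constituent, and we are done.

Otherwise take $u\in X\setminus X_1$ and write $uxu^{-1}=\chi(x)x$ for $x\in X_1$, where $\chi(x)\in\mu$. The $X$-module $\bF^n$ is induced from $V_0$. Suppose that $\chi$ is trivial on $Z(X_1)$. Then every constituent of $V_0$ is $X$-invariant, and induces to the sum of its $p$ distinct extensions. Hence $\bF^n$ is multiplicity free.

Finally, suppose that $\chi(z)\neq1$ for some $z\in Z(X_1)$. Let $y$ be the restriction of $z$ to $V_0$. Then $z\tilde y^{-1}\in X_1$ acts on $u^jV_0$ as the scalar $\chi(z)^{-j}$. So $\bF^n$ is already multiplicity free for $X_1$.
\end{proof}

\begin{lem}\label{l4det}
Let $n$ be arbitrary and let $X\leq B_n$ be of Heisenberg type. Let $H$ be a subgroup of index at most $p$ in $X$ which contains every $y\in C_{B_n}(X)$ with $y^p=1$ and $\det y=1$. Then $\bF^n$ is a multiplicity free $H$-module.
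\end{lem}

\begin{proof}
Write $B_n$ as a product of groups $B_{p^a}$. Whenever the image of $X$ in a factor with $a>0$ lies in the base group, replace that factor by its base group. Repeating this, we obtain
$$\bF^n=\bigoplus_\alpha V_\alpha,\qquad X\leq\prod_\alpha B_{n_\alpha}\leq B_n,$$
where $n_\alpha=\dim V_\alpha$ is a power of $p$, and $X$ fixes no coordinate line of $V_\alpha$ if $n_\alpha>1$.

Let $n_\alpha>1$, and let $X_\alpha$ and $H_\alpha$ be the groups induced on $V_\alpha$. Suppose that $y\in B_{n_\alpha}$ centralizes $X_\alpha$ and that $y^p=1$. We claim that $\det y=1$. Each cycle of $y$ of length $p$ contributes $1$ to the determinant. The coordinate lines fixed by $y$ form a union of $X$-orbits. Each of these orbits has length divisible by $p$, and $y$ acts on it as a scalar in $\mu$. This proves the claim. Hence $y$, extended by the identity, lies in $H$.

It follows from Lemma \ref{l4wr} that $V_\alpha$ is multiplicity free for $X_\alpha$. It also follows that $Z(X_\alpha)\leq H_\alpha$, so distinct $X_\alpha$-constituents have no common $H_\alpha$-constituent. Each of them has multiplicity free restriction to $H_\alpha$, since $H_\alpha$ is normal of index $1$ or $p$. Thus $V_\alpha$ is multiplicity free for $H$.

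Taking $y=\xi$, we see that $V_\alpha$ has no $H$-constituent in common with any other $V_\beta$. Two summands of dimension one are distinguished by the element of $H$ which acts on them as $\xi$ and $\xi^{-1}$, and trivially elsewhere.
\end{proof}

As usual, $\SL_n^\ep(q)$ denotes $\SL_n(q)$ if $\ep=1$ and $\mathrm{SU}_n(q)$ if $\ep=-1$.

\begin{prop}\label{p4A}
Let $p\geq5$ divide both $n$ and $q-\ep$. Let $L$ be a central quotient of $\SL_n^\ep(q)$ such that $Z(L)$ is a nontrivial $p$-group, and let $D$ be a Sylow $p$-subgroup of $L$. Let $U\leq\Aut(L)$ be an elementary abelian $p$-group normalizing $D$. Suppose that conjugation by each element of order $p$ in $C_D(U)$ belongs to $U$.\\
{\rm(1)} The group $\Gamma$ of automorphisms of $L$ which centralize $U$ and $Z(L)$ is $p$-nilpotent.\\
{\rm(2)} If $U\cap\Inn(L)=1$, then $|U|=|Z(L)|=p$, and there is an element $d\in D\setminus Z(L)$ of order $p$ with $[d,U]=Z(L)$.
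\end{prop}

\begin{proof}
Let $\bF$ be the algebraic closure of $\bF_q$ and $\bG=\GL_n(\bF)$. Let $F$ be the automorphism of $\bG$ which raises all entries to the $q$-th power, followed by the inverse transpose if $\ep=-1$. Then $\bG^F=\GL_n^\ep(q)$. Let $\bT=\bT_p\times\bT_{p'}$ be the group of diagonal matrices, and put
$$\bD=\bT_pW_n,\qquad\bN=\bT W_n=\bT_{p'}\rtimes\bD.$$
By \cite{We}, $\bD^F$ is a Sylow $p$-subgroup of $\bG^F$. We have $\Aut(L)=\PGL_n^\ep(q)\rtimes\Phi$, where $\Phi$ is the abelian group of field and graph automorphisms \cite[Theorem 2.5.12]{GLS}. Its Sylow $p$-subgroup $\Phi_p$ is cyclic. By Sylow's theorem we may assume that $D$ is the image of $\bD\cap\SL_n^\ep(q)$, and that $U$ is contained in the product of $\Phi_p$ and the image of $\bD^F$.

Put $U_0=U\cap\PGL_n^\ep(q)$. Let $H$ be the set of all $h\in\bG$ with $h^p=1$ whose image in $\PGL_n(\bF)$ lies in $U_0$. The full preimage of $U_0$ has commutator subgroup in $\mu$, so the $p$-th power map is a homomorphism on it. Hence $H$ is a subgroup of $\bD$ with $H/\mu\cong U_0$.

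We define an automorphism $s$ of $\bG$. If $U=U_0$, let $s=F$. Otherwise $q=q_0^p$. Let $F_0$ be defined like $F$, with $q_0$ in place of $q$. Then $U$ is generated by $U_0$ and the automorphism induced by $s=\ad(m)F_0$, for some $m\in\bD^F$. Since this automorphism of $L$ has order $p$, the matrix $mF_0(m)\cdots F_0^{p-1}(m)$ is scalar, and $s^p=F$. In both cases the following hold.
\begin{itemize}
\item $F$ is a power of $s$, and $s$ normalizes $\bD$ and $\bT_{p'}$.
\item $s(h)\in h\mu$ for all $h\in H$.
\item On $\bN$ we have $s=\ad(m)\phi$. Here $m\in\bN$, the image of $m$ in $W_n$ has order dividing $p$, and $\phi$ raises each nonzero entry to the $r$-th power, where $r\equiv1\pmod p$ and $|r|>1$.
\end{itemize}
The last description remains valid, with another $m$, when the basis vectors are rescaled. Below we rescale twice. The group $B_n$ and the map $\phi$ refer to the current basis, while $\bD$ always denotes the original subgroup.

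\emph{Step 1. We may assume that $H\leq B_n$, and that $s$ acts on $B_n$ as conjugation by an element $c\in B_n$ with $c^p=1$.}

In each $H$-orbit of coordinate lines, take as basis vectors suitable $H$-translates of one vector. Since $H$ has exponent $p$, this gives $H\leq B_n$. As $\phi$ fixes $B_n$ elementwise, we have $[m,H]\leq\mu$. So the nonzero entries of $m$ along an $H$-orbit differ by elements of $\mu$. Hence $m=vc$, where $c\in B_n$ and $v$ lies in the torus $\bS=C_\bT(H)$ of diagonal matrices which are constant on $H$-orbits.

The matrix $c^p$ is diagonal and centralizes $\langle H,c\rangle$. So it is a scalar in $\mu$ on each $\langle H,c\rangle$-orbit $O$ of coordinate lines. If $O$ consists of $p$ orbits of $H$, we multiply $c$ by an element of $\mu$ on one of them, and change $v$ accordingly, to make $c^p=1$ on $O$. If $O$ is a single $H$-orbit, then $h^{-1}c$ fixes a line of $O$ for some $h\in H$. It fixes all of them, because the image of $\langle H,c\rangle$ in $W_n$ is abelian. So on $O$, the element $c$ is a product of two elements of order dividing $p$ with commutator in $\mu$, and $c^p=1$ there too.

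Rescaling by $g\in\bS$ leaves the matrices of $H$ unchanged and replaces $v$ by $vg^{-1}(cg^rc^{-1})$. The endomorphism $g\mapsto g^{-1}(cg^rc^{-1})$ of $\bS$ is given by an integer matrix $rw-1$, with $w$ a permutation matrix. This matrix is nonsingular since $|r|>1$, so the endomorphism is surjective. Hence we may take $v=1$.

\emph{Step 2. The $H$-module $\bF^n$ is multiplicity free.}

The group $X=\langle H,c\rangle$ is of Heisenberg type, and $|X:H|\leq p$. Let $y\in C_{B_n}(X)$ with $y^p=1$ and $\det y=1$. By Lemma \ref{l4det}, it is enough to show that $y\in H$.

Let $\pi:\bN\to\bD$ be the projection with kernel $\bT_{p'}$. It commutes with $s$ and is the identity on $H$. So $\pi(y)$ centralizes $H$ and is fixed by $s$, hence by $F$. Its determinant is both a $p$-element and a $p'$-element. Thus $\pi(y)\in\bD\cap\SL_n^\ep(q)$, and its image in $L$ is an element of $C_D(U)$ of order dividing $p$. By the hypothesis on $U$, we get $\pi(y)\in H\leq B_n$. Since $\pi$ is injective on the $p$-group $B_n$ and $\pi(\pi(y))=\pi(y)$, we have $y=\pi(y)\in H$.

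\emph{Step 3. Proof of {\rm(1)}.}

For each character $\lambda$ of $Z(H)$ occurring in $\bF^n$, let
$$f_\lambda=|Z(H)|^{-1}\sum_{z\in Z(H)}\lambda(z)^{-1}z\ \in\ \mathrm{M}_n(\bF).$$
By Step 2, $C_\bG(H)$ is the abelian group of all $\sum a_\lambda f_\lambda$ with $a_\lambda\in\bF^\times$.

Each $\beta\in\Gamma$ is induced by an automorphism $\tilde\beta$ of $\bG$ of the form $g\mapsto\theta(g)$ or $g\mapsto\theta(g)^{-1}$. Here $\theta$ is a semilinear automorphism or anti-automorphism of $\mathrm{M}_n(\bF)$, respectively. The map $\tilde\beta$ raises scalars to some power $l$. Since $\beta$ centralizes $Z(L)\neq1$, we have $l\equiv1\pmod p$. Also $\tilde\beta(h)\in h\mu$ for $h\in H$, so $\tilde\beta^p$ centralizes $H$. By the formula for $f_\lambda$, the map $\theta^p$ fixes each $f_\lambda$. Hence $\tilde\beta^p$ acts on $C_\bG(H)$ as the $l^p$-th power map.

Let $\Gamma_0=\Gamma\cap\PGL_n^\ep(q)$. Taking commutators gives a homomorphism $\Gamma_0\to\Hom(H,\mu)$, which is invariant under conjugation by $\Gamma$. Its kernel $C$ is represented by elements of $C_\bG(H)$. Thus $C$ is abelian, $\Gamma_0/C$ is central in $\Gamma/C$, and $\Gamma/\Gamma_0$ is abelian.

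A $p'$-element of $\Gamma$ has the form $\beta^p$. It therefore acts on $C$ as a power map with exponent congruent to $1$ modulo $p$, and so it centralizes $O_p(C)$. Hence all $p$-chief factors of the solvable group $\Gamma$ are central, and $\Gamma$ is $p$-nilpotent.

\emph{Step 4. Proof of {\rm(2)}.}

Suppose that $U\cap\Inn(L)=1$. Since $\PGL_n^\ep(q)/\Inn(L)$ is cyclic, $|U_0|\leq p$. By Step 2, $n=p$ and $H=\mu\times\langle h\rangle$, where $h$ has the $p$ distinct elements of $\mu$ as eigenvalues. In particular $\det h=1$. If $U\neq U_0$, then $F=s^p$ fixes $h$, and $h$ gives a nontrivial element of $U\cap\Inn(L)$. So $U=U_0$ has order $p$.

As $n=p$, we have $L=\SL_p^\ep(q)$ and $Z(L)=\mu$. Put $d=\diag(1,\xi,\dots,\xi^{p-1})\in D$. Then $[d,\bD]\leq\mu$. Moreover $[d,U]\neq1$, since conjugation by $d$ does not belong to $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
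Let $G$ be a counterexample of minimal order, and put $K=C_G(E)$. Since $KO_{p'}(G)/O_{p'}(G)$ centralizes the image of $E$, we have $O_{p'}(G)=1$. The subgroup $Z_0=\Omega_1(Z(P))$ lies in $E$, so $C_G(Z_0)$ contains $P$ and $K$. Hence $Z_0\leq Z(G)$.

Let $L$ be a component of $G$. Then $Z(L)$ is a $p$-group and $p$ divides $|L|$. The nontrivial normal subgroup $P\cap\langle L^G\rangle$ of $P$ meets $Z_0$. So $\langle L^G\rangle$ has nontrivial center, and $Z(L)\neq1$. For $p\geq5$, the only nonabelian simple groups whose Schur multiplier has order divisible by $p$ are the groups $\mathrm{PSL}_n^\ep(q)$ with $p$ dividing $n$ and $q-\ep$. Moreover $L$ is then a quotient of $\SL_n^\ep(q)$ \cite[Section 6.1]{GLS}.

Put $D_L=P\cap L$ and $E_L=N_E(L)$, and let $U_L$ be the image of $E_L$ in $\Aut(L)$. Let $x\in D_L$ have order $p$ and centralize $E_L$. The product of the conjugates $x^e$, for $e\in E/E_L$, is an element of $C_P(E)$ of order dividing $p$. It lies in $E$ by maximality, and it acts on $L$ as $x$ does. So Proposition \ref{p4A} applies to $L$, $D_L$ and $U_L$.

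Let $R_L$ be the preimage in $L$ of $U_L\cap\Inn(L)$. It is a $p$-group normalizing $D_L$, so $R_L\leq D_L$. Put
$$R=O_p(G)\prod_LR_L\leq P,$$
where $L$ runs over the components. Then $K$ normalizes $R$, and all elements of order $p$ in $C_R(E)$ lie in $E$. By Lemma \ref{l2AB}, every $p'$-element $y$ of $K$ centralizes $R$.

We claim that such an element $y$ normalizes every component $L$. If $R_L\neq Z(L)$, this is clear, since $y$ centralizes a noncentral element of $L$. If $L^y$ lies in the $E$-orbit of $L$, then $y$ permutes this orbit and commutes with the transitive abelian $p$-group $E$. So it acts trivially on the orbit.

Suppose then that $R_L=Z(L)$ and that $L'=L^y$ is not in the $E$-orbit of $L$. We have
$$R_{L'}=Z(L')=Z(L),\qquad E_{L'}=E_L,\qquad C_E(L')=C_E(L).$$
Take $d\in D_L$ and $d'\in D_{L'}$ as in Proposition \ref{p4A} (2). The maps $e\mapsto[d,e]$ and $e\mapsto[d',e]$ are homomorphisms from $E_L$ onto the group $Z(L)$ of order $p$. Both have kernel $C_E(L)$. Replacing $d'$ by a power, we may assume that $dd'$ centralizes $E_L$. The product of the $(dd')^e$, for $e\in E/E_L$, then lies in $E$ and acts on $L$ as $d$ does. This contradicts $R_L=Z(L)$, and the claim follows.

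Thus $K_1=O^p(K)$ centralizes $O_p(G)$ and normalizes every component. Its image in each $\Aut(L)$ centralizes $U_L$ and $Z(L)$, so it is $p$-nilpotent by Proposition \ref{p4A} (1). The kernel of $K_1\to\prod_L\Aut(L)$ centralizes the generalized Fitting subgroup $F^*(G)$. It therefore lies in $Z(F^*(G))\leq O_p(G)$, and is central in $K_1$. Hence $K_1$ is $p$-nilpotent, and so is $K$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}]
Let $S\leq P$ be large, and let $S'$ be a fully $\cF$-centralized $\cF$-conjugate of $S$. Then $(S,e_S)$ and $(S',e_{S'})$ are conjugate in $G$. By Theorem \ref{t12}, $C_{G_1}(S)$ is $p$-nilpotent. By $(*)$, the group $C_{G_1}(S')$ is conjugate to it, and all automorphisms in $C_\cF(S')$ are induced by elements of $C_{G_1}(S')$. So these automorphisms have $p$-power order. By Proposition \ref{p2} (4), $kC_G(S)e_S$ has only one simple module. Now apply Theorem \ref{t3}.
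\end{proof}

\section{Some remarks on the exact form of the conjecture}

\begin{cor}\label{c5}
Let $p\geq5$ and let $b$ satisfy $(*)$. Then $t(H^*(P,k))=H^*(\cF)$ in each of the following cases.\\
{\rm(1)} $H^*(P,k)$ is detected on elementary abelian subgroups.\\
{\rm(2)} $H^*(P,k)$ is Cohen--Macaulay.\\
{\rm(3)} $P$ is a direct product of groups of the form $C_{p^a}\wr C_p\wr\dots\wr C_p$.\\
In particular, for $p\geq5$, Sasaki's conjecture holds for the principal blocks of all symmetric groups, and of $\GL_n(q)$ and $\mathrm{GU}_n(q)$ for all $n$ and all $q$ prime to $p$.
\end{cor}

\begin{proof}
We show that $\cK(P)=0$. This is clear in case (1). Carlson \cite{C} proved that if $H^*(P)$ has depth at least $r$, then it is detected on the centralizers of the elementary abelian subgroups of rank $r$. This gives case (2).

For case (3), the condition $\cK=0$ holds for abelian groups, and it passes to direct products by the K\"unneth formula. Suppose that $Q\neq1$ and $\cK(Q)=0$. By \cite[Proposition 3.1]{Q1}, the cohomology of $Q\wr C_p$ is detected on the base group $Q^p$ and the diagonal subgroup $Q\times C_p$. Let $E_1,\dots,E_p$ be maximal elementary abelian subgroups of $Q$. The centralizers of $E_1\times\dots\times E_p$ and $E_1\times C_p$ in $Q\wr C_p$ lie in $Q^p$ and $Q\times C_p$, respectively. So these elementary abelian subgroups are maximal in $Q\wr C_p$, and $\cK(Q\wr C_p)=0$.

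The groups in the last assertion have Sylow $p$-subgroups as in (3); see \cite{We}.
\end{proof}

\begin{rem}
{\rm Under the assumptions of Theorem \ref{t11}, the map $t$ induces a nilpotent endomorphism of $H^*(P,k)/H^*(\cF)$. Sasaki's conjecture says that this endomorphism is zero. An argument with composition factors cannot distinguish these two statements, and we leave the question open when $\cK(P)\neq0$.}
\end{rem}

\begin{rem}
{\rm Theorem \ref{t12} is false for $p=2$, as $\SL_2(3)$ shows. For $p=3$, section 3 applies without change. But more simple groups have Schur multiplier of order divisible by $3$, and we have not treated them.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, Fusion Systems in Algebra and Topology, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press, 2011.

\bibitem{BG} L. Barker and M. Gelvin, Conjectural invariance with respect to the fusion system of an almost-source algebra, J. Group Theory 25 (2022).

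\bibitem{BLO} C. Broto, R. Levi and B. Oliver, The homotopy theory of fusion systems, J. Amer. Math. Soc. 16 (2003), 779--856.

\bibitem{BP} M. Brou\'e and L. Puig, A Frobenius theorem for blocks, Invent. Math. 56 (1980), 117--128.

\bibitem{C} J. F. Carlson, Depth and transfer maps in the cohomology of groups, Math. Z. 218 (1995), 461--468.

\bibitem{CT} T. Cocone\c t and C.-C. Todea, Reduction theorems for a conjecture on basis in source algebras of blocks of finite groups, arXiv:2601.21834.

\bibitem{G} D. Gorenstein, Finite Groups, 2nd ed., Chelsea, 1980.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.

\bibitem{H} B. Huppert, Endliche Gruppen I, Springer, 1967.

\bibitem{L99} M. Linckelmann, Transfer in Hochschild cohomology of blocks of finite groups, Algebr. Represent. Theory 2 (1999), 107--135.

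\bibitem{L18} M. Linckelmann, The Block Theory of Finite Group Algebras I, II, Cambridge Univ. Press, 2018.

\bibitem{Q1} D. Quillen, The Adams conjecture, Topology 10 (1971), 67--80.

\bibitem{Q2} D. Quillen, The spectrum of an equivariant cohomology ring I, Ann. of Math. 94 (1971), 549--572.

\bibitem{S13} H. Sasaki, Cohomology of block ideals of finite group algebras and stable elements, Algebr. Represent. Theory 16 (2013), 1039--1049.

\bibitem{Sext} H. Sasaki, Source algebras and cohomology rings of blocks with extraspecial defect groups (in Japanese), RIMS K\^oky\^uroku 2061.

\bibitem{Swr} H. Sasaki, On the cohomology rings of block ideals with wreathed $2$-groups as defect groups (in Japanese), RIMS K\^oky\^uroku 2169.

\bibitem{Sy} P. Symonds, Mackey functors and control of fusion, Bull. London Math. Soc. 36 (2004), 623--632.

\bibitem{Th} J. Th\'evenaz, $G$-Algebras and Modular Representation Theory, Clarendon Press, 1995.

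\bibitem{To} C.-C. Todea, Basic Morita equivalences and a conjecture of Sasaki for cohomology of block algebras of finite groups, arXiv:1506.04387.

\bibitem{W} P. Webb, Two classifications of simple Mackey functors with applications to group cohomology and the decomposition of classifying spaces, J. Pure Appl. Algebra 88 (1993), 265--304.

\bibitem{We} A. J. Weir, Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$, Proc. Amer. Math. Soc. 6 (1955), 529--533.

\end{thebibliography}

\end{document}
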